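# Limits of Truthful Mechanisms for the Generalized Assignment Problem with Private Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadaei and Bichler conjectured that the generalized assignment problem (GAP) has no truthful constant-factor mechanism when weights and capacities are private as well as values. We prove this for deterministic and universally truthful mechanisms, with the optimal exponent. Unless NP = RP, no such mechanism running in expected polynomial time approximates the welfare of $m$ items within $m^{1-\epsilon}$. This holds even for one bin, where the optimization problem has an FPTAS. We also find the optimal exponents when bins may discard surplus items.

The bound is one side of a dichotomy that covers general classes of private packing constraints. If one bin can be optimized exactly in polynomial time, a truthful $O((\log\log m)^2)$-approximation exists. Conversely, every polynomial-time universally truthful $m^{1-\epsilon}$-approximation yields an exact randomized algorithm for one bin. Mechanisms that are truthful only in expectation are not covered.

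## 1 Introduction

In GAP, $m$ items are distributed among $n$ bins. An item has a value and a weight in each bin, and each bin has a capacity. The objective is the social welfare, that is, the total value of an assignment that respects the capacities. Without incentives, a $1-1/e$ fraction of the optimum can be obtained in polynomial time [Fleischer et al. 2006; Feige and Vondrák 2006].

Fadaei and Bichler [2017] considered bins owned by strategic bidders. When values are private and weights and capacities are public, they essentially recover this ratio with a mechanism that is approximately truthful in expectation. In many markets, however, a bidder is also the only one who knows how much of its capacity an item consumes. A factory knows its own processing times, and a carrier knows its own free space. Fadaei and Bichler conjectured that no truthful mechanism attains a constant ratio in this setting.

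We show that deterministic and universally truthful mechanisms can do almost nothing there. We also identify the cause: to be useful at all, such a mechanism must solve the problem of a single bin exactly.

### 1.1 Challenges in Lower Bounds for Mechanisms

The Vickrey–Clarke–Groves (VCG) mechanism is truthful and optimal, and a GAP bidder has a short description. Any obstacle must therefore be computational.

One line of work shows that the range of a VCG-based mechanism shatters a large set of items, and embeds a hard problem in that set [Papadimitriou et al. 2008; Buchfuhrer et al. 2010]. In auctions, this does not rule out other truthful mechanisms.

Dobzinski [2011] avoided this restriction by studying the menu of one bidder directly. Dobzinski and Vondrák [2012] turned his query bound into an $m^{1/2-\epsilon}$ computational bound; see also Daniely et al. [2015]. Their valuations contain a circuit that simulates the mechanism, and they asked for impossibility results for specific bidding languages. A GAP bidder, in contrast, can express only one linear function and one linear inequality.

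Dobzinski [2009] gave a different setting with an FPTAS but no bounded deterministic truthful approximation. There, a universally truthful mechanism restores a factor of 2.

On the positive side, an FPTAS for a packing problem with public constraints can be made truthful in expectation [Dughmi and Roughgarden 2010]. With exact demand queries, XOS bidders admit a universally truthful $O((\log\log m)^2)$-approximation [Assadi et al. 2021]. Rubinstein and Singla [2026] improved this factor to $O(\log\log m)$.

### 1.2 Results and Techniques

We write approximation factors as numbers $\alpha\ge1$. Throughout, $\epsilon>0$ is an arbitrarily small constant. The *strict model* is that of Fadaei and Bichler: assigned bundles must fit, and an overfull bundle is worth zero.

**Theorem 1.** *Consider GAP with private values, weights and capacities in the strict model. Unless NP = RP, no universally truthful mechanism running in expected polynomial time has factor $m^{1-\epsilon}$, even for one bin. Under the randomized Exponential Time Hypothesis, the same holds for factor $m/\log^{3+\epsilon}m$. Factor $O(m/\log m)$ is achievable deterministically.*

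One might blame the treatment of overfull bins. In the *free-disposal model*, a mechanism may hand out any bundles, and each bidder keeps its best feasible subset.

**Theorem 2.** *Consider the same problem with free disposal.*

*(a) Unless NP = ZPP, no polynomial-time universally truthful mechanism has factor $\min\{(1-\epsilon)n,\ m^{1-\epsilon}\}$. For deterministic mechanisms, P ≠ NP suffices. Here $n=n(m)\ge2$ is any efficiently computable, polynomially bounded function. Factors $n$ and $O(m/\log m)$ are achievable.*

*(b) Unless NP = RP, no universally truthful mechanism running in expected polynomial time has factor $m^{1/2-\epsilon}$. Factor $O(\sqrt m)$ is achievable in expected polynomial time.*

Replacing knapsacks by other constraints gives the separable assignment problem of Fleischer et al. [2006]. The next theorem needs only the closure property of Definition 2.

**Theorem 3.** *Let the bidders' private constraints come from a constraint class $\mathcal C$. The following hold in both models.*

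*(a) If the single-bin problem of $\mathcal C$ is solvable exactly in polynomial time, there is a polynomial-time universally truthful mechanism with factor $O((\log\log m)^2)$.*

*(b) If there is a polynomial-time universally truthful mechanism with factor $m^{1-\epsilon}$, the single-bin problem is solvable exactly in randomized polynomial time.*

Up to the difference between deterministic and randomized algorithms, there is thus no intermediate behavior. Matchings, intersections of two matroids, and knapsacks with unary weights lie on the good side. Knapsacks with binary weights and independent sets in planar graphs lie on the bad side, although both have approximation schemes. In particular, Theorems 1 and 2 must use large numbers. Part (a) is a direct consequence of Assadi et al. [2021]; the new part is (b).

Our proofs follow Dobzinski's menu approach. The difficulty is to place a hard instance in an unknown menu so that its unknown solution is on offer. We do this in three ways.

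- **Random labels.** Items are labeled at random, without looking at the mechanism. A second-moment argument shows that the menu contains a solution. The comparison of a planted and an unplanted distribution is in the style of the proof of the spread lemma by Mossel et al. [2022].
- **A price step.** With free disposal, we locate one strict increase in the menu's prices and use it for exact comparisons.
- **A sampled bundle.** For general constraints, we embed the instance in a bundle returned by the mechanism. This takes the place of the constructive Sauer lemma of Ajtai [1998].

Theorem 2(b) combines random labels with Dobzinski's two-valued additive bidders and with list pruning, as in Mahaney [1982].

### 1.3 Paper Structure

Section 2 gives the definitions and two facts about menus. Section 3 proves the lower bounds of Theorem 1, and Section 4 those of Theorem 2. Section 5 proves Theorem 3. Section 6 presents the matching mechanisms, and Section 7 lists open questions.

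## 2 Preliminaries

Let $I$ be the set of $n$ bins and $J$ the set of $m$ items. The *type* of a bidder consists of a downward-closed family $\mathcal F\subseteq2^J$ and rational values $v_j\ge0$. In GAP, $\mathcal F=\{S:\sum_{j\in S}w_j\le C\}$, with nonnegative integers written in binary. Write $v(S)=\sum_{j\in S}v_j$.

In the strict model, the valuation is $g(S)=v(S)$ for $S\in\mathcal F$ and $g(S)=0$ otherwise. Every assigned bundle must be feasible for the reported type. With free disposal, $g(S)=\max\{v(X):X\subseteq S,\ X\in\mathcal F\}$, and any disjoint bundles may be assigned. Utility is value minus payment.

**Definition 1 (universally truthful).** A mechanism maps reports and an infinite random string, the *seed*, to an assignment and payments. It is universally truthful if, for almost every seed, a truthful report maximizes each bidder's utility whatever the others report. It has *factor* $\alpha$ if its expected welfare is always at least $OPT/\alpha$.

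Expected running time is taken over the seed, for each fixed input. We assume neither individual rationality nor nonnegative payments.

**Definition 2 (constraint class).** A constraint class $\mathcal C$ is a set of encoded downward-closed families with a polynomial-time membership test. It contains $\{\emptyset\}$ and is closed under the following polynomial-time operation. Given $\mathcal F$ on a ground set $E$, a subset $E'\subseteq E$, an injection $\phi:E'\to J$ and a set $U\subseteq J\setminus\phi(E')$, form
$$\{S\subseteq\phi(E')\cup U:\ \phi^{-1}(S)\in\mathcal F\}.$$
The items of $U$ are called *free*. The *single-bin problem* is to find $X\in\mathcal F$ maximizing $u(X)$, for given nonnegative integers $(u_x)_{x\in E}$.

Knapsacks form a constraint class: free items get weight $0$, and excluded items get weight $C+1$. A type is *additive* if all items are free.

Fix the seed, a bidder, and the other reports. The *menu* is the set of pairs (bundle, price) that the bidder can obtain by some report. By truthfulness, each bundle has only one price, so the menu is finite. Every type receives a pair of maximum utility.

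**Lemma 1.** *If a type with valuation $g$ receives $(S,p)$, every price in the menu is at least $p-g(S)$.*

*Proof.* For any pair $(S',p')$ in the menu, $g(S)-p\ge g(S')-p'\ge-p'$. ∎

**Lemma 2.** *Let $(S,p)$ be in a menu whose prices are all at least $p-D$. Let $g$ be the valuation of a type, and suppose its values are integer multiples of some $\lambda>D$. The pair $(S^\circ,p^\circ)$ received by this type satisfies $g(S^\circ)\ge g(S)$. If equality holds, then $p^\circ\le p$.*

*Proof.* Truthfulness gives $g(S^\circ)-p^\circ\ge g(S)-p$. This implies the second claim, and also $g(S^\circ)\ge g(S)-D>g(S)-\lambda$. ∎

For GAP we reduce from the NP-complete problem Exact Cover. An instance consists of nonempty sets $B_1,\dots,B_\kappa\subseteq\{0,\dots,d-1\}$, and asks whether some of them partition this universe. Let $k$ be the least power of two with $k\ge\max\{\kappa,4\}$. Put
$$N=km+1,\qquad a_x=\sum_{z\in B_x}N^z,\qquad b=\sum_{z<d}N^z .$$
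Adding at most $km$ of the numbers $a_x$, with repetition, causes no carries in base $N$. Such a sum therefore equals $b$ exactly when its terms form an exact cover.

## 3 Lower Bound for GAP

A bound on expected running time says nothing about inputs chosen with knowledge of the seed. The hard instance must therefore be placed blindly. We start with the tool that allows this.

### 3.1 Planting a Solution

Fix $q\in(0,1]$ and a set of at most $1/q$ labels. In a *random labeling*, each item independently receives at most one label, each label having probability $q$.

Let $T\subseteq J$ contain each item independently with probability $\rho$. Let $G(T)\subseteq T$ be any function of $T$. Let $\mathcal E$ be an event determined by $T$, of probability $\eta>0$, on which $|G(T)|\ge\sigma$. Let $X$ be a set of at most $k$ labels.

A *planted labeling* is generated as follows. Draw $T$ conditioned on $\mathcal E$, and then a uniformly random injection $\phi:X\to G(T)$. Take an independent random labeling and overwrite the label of $\phi(x)$ by $x$, for each $x\in X$.

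**Lemma 3.** *If $\sigma\ge2k$ and $q\ge2k\rho/\sigma$, every set $\mathcal B$ of labelings satisfies*
$$\Pr_{\rm random}[\mathcal B]\ \ge\ \frac{\eta}{e}\,\Pr_{\rm planted}[\mathcal B]^2 .$$

*Proof.* The density of the planted distribution with respect to the random one is
$$L(\ell)=q^{-|X|}\Pr_\phi[\ell(\phi(x))=x\text{ for all }x\in X].$$

Let $\phi,\phi'$ be independent copies of the planted injection, and let $A=\{x:\phi(x)=\phi'(x)\}$. A random labeling is consistent with both with probability either $0$ or $q^{2|X|-|A|}$. Hence
$$\mathbb E[L^2]\le\mathbb E\big[q^{-|A|}\big]\le\sum_{Y\subseteq X}q^{-|Y|}\Pr[\phi|_Y=\phi'|_Y].$$

Fix $\phi'$ and $Y$. Agreement on $Y$ requires $\phi'(Y)\subseteq T$, which has probability at most $\rho^{|Y|}/\eta$ given $\mathcal E$. Given $T$, the injection $\phi$ takes prescribed values on $Y$ with probability at most $(\sigma-k)^{-|Y|}\le(2/\sigma)^{|Y|}$. Therefore
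$$\mathbb E[L^2]\le\frac1\eta\Big(1+\frac{2\rho}{\sigma q}\Big)^k\le\frac e\eta .$$

By Cauchy–Schwarz, $\Pr_{\rm planted}[\mathcal B]^2=\mathbb E[L\mathbf 1_{\mathcal B}]^2\le\mathbb E[L^2]\Pr_{\rm random}[\mathcal B]$. ∎

### 3.2 The Reduction

Consider a universally truthful one-bin mechanism with factor $\alpha$ in the strict model. If there are further bins, let them report zero values. Choose $m$ with
$$m\ge32k^3\alpha. \tag{1}$$

> **Algorithm 1: Exact Cover from one call to the mechanism.**
>
> *Data:* sets $B_1,\dots,B_\kappa$. *Result:* an exact cover, or failure.
>
> 1. Choose $s$ uniformly among the powers of two in $[2k,m]$. Set $\rho=1/(8k^2)$ and $q=2k\rho/s$.
> 2. Draw a random labeling with labels $1,\dots,\kappa$.
> 3. Give each item labeled $x$ weight $a_x$ and value $(m+1)a_x$. Give unlabeled items weight and value $0$. Set the capacity to $b$.
> 4. Run the mechanism. If the assigned bundle has weight $b$, return its labels.

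Step 2 is well defined because $kq=1/(4s)\le1$. Any returned answer is an exact cover.

**Lemma 4.** *If an exact cover exists, Algorithm 1 finds one with probability at least $1/(2m^2)$.*

*Proof.* Let $X$ be an exact cover. For $T\subseteq J$, let $\tau_T$ be the type with feasible family $2^T$ and all values $1$. For a fixed seed, let $S_T\subseteq T$ be the bundle it receives.

Draw $T$ with density $\rho$. The approximation guarantee and (1) give $\mathbb E|S_T|\ge\rho m/\alpha\ge4k$. Since $|S_T|\le m$,
$$\Pr_{\text{seed},\,T}\big[|S_T|\ge2k\big]\ge2k/m. \tag{2}$$

Now fix the seed and $s$. Let $\mathcal E$ be the event $s\le|S_T|<2s$, and let $\eta_s$ be its probability. Let $\mathcal B$ be the set of labelings for which some bundle $S_{T'}$ contains one item with each label in $X$ and no other labeled item.

Suppose $\eta_s>0$, and plant $X$ with $G(T)=S_T$ and $\sigma=s$. The expected number of labeled items in $S_T\setminus\phi(X)$ is at most $2s\cdot kq=1/2$. So $S_T$ itself witnesses $\mathcal B$ with probability at least $1/2$. By Lemma 3, the labeling of Step 2 lies in $\mathcal B$ with probability at least $\eta_s/(4e)$.

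In that case the witness $S_{T'}$ has weight exactly $b$. By Lemma 1, applied to $\tau_{T'}$, no price in the menu is more than $m$ below the price of $S_{T'}$. Lemma 2 with $\lambda=m+1$ shows that the bundle assigned in Step 4 has value at least $(m+1)b$. It is feasible, so its weight is $b$.

There are at most $m$ choices of $s$, and (2) says that $\mathbb E\sum_s\eta_s\ge2k/m$. The success probability is thus at least $2k/(4em^2)\ge1/(2m^2)$. ∎

The report in Step 3 is independent of the seed, so Algorithm 1 runs in expected time polynomial in $m$ and the instance size. By Markov's inequality, we can stop it after polynomially many steps and keep half of its success probability. We then repeat it $O(m^2)$ times.

For $\alpha=m^{1-\epsilon}$, condition (1) holds with $m=\mathrm{poly}(k)$. This gives NP = RP.

For $\alpha=m/\log^{3+\epsilon}m$, it holds with $\log m=o(k)$. This gives a randomized $2^{o(\kappa)}$-time algorithm for Exact Cover with $d=O(\kappa)$. By the sparsification lemma [Impagliazzo et al. 2001] and the standard linear-size reduction from 3-SAT, such an algorithm contradicts the randomized Exponential Time Hypothesis. The lower bounds of Theorem 1 follow.

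## 4 When Bins Can Discard Items

With free disposal, a bundle may contain a solution without revealing it. We use competition among the bidders to make the menu informative.

### 4.1 Polynomial Time

Here we work with any constraint class. Let $(\mathcal F,u)$ be a single-bin instance on a ground set $E$ with $|E|\le k$. For $E'\subseteq E$, let $f(E')$ be the optimum restricted to $E'$.

Call $x\in E'$ *redundant* if $f(E'\setminus\{x\})=f(E')$. If we delete redundant elements one at a time until none is left, the remaining set is an optimal solution. It thus suffices to find a redundant element whenever one exists.

Assume the mechanism has factor $\alpha\le\min\{(1-\epsilon)n,m^{1-\epsilon}\}$. Choose $m=\mathrm{poly}(k)$ with $\epsilon m^\epsilon\ge2k+2$. Pick a random seed and a random bidder $i$, and let all other bidders be additive with value $1$ per item. Let $(S,p_S)$ be the outcome of bidder $i$ when it is additive with value $1$ per item. Let $(H,p_H)$ be its outcome with value $m$ per item.

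**Lemma 5.** *With probability at least $1/m$, we have $|H|\ge|S|+2k$.*

*Proof.* In the first profile, which does not depend on $i$, the bundles are disjoint. Hence $\mathbb E|S|\le m/n\le(1-\epsilon)m/\alpha$.

In the second profile, the optimum is $m^2$ and the welfare is at most $m|H|+m$. Hence $\mathbb E|H|\ge m/\alpha-1$.

It follows that $\mathbb E[|H|-|S|]\ge\epsilon m/\alpha-1\ge2k+1$. The claim follows since $|H|-|S|\le m$. ∎

We sample until this event occurs, and then fix the seed and $i$. For a deterministic mechanism, we try every $i$. By Lemma 1, all prices in the resulting menu are at least $p_H-m^2$. Put $\lambda=m^2+1$.

For $Z\subseteq H$, let $P(Z)$ be the least price of a menu bundle containing $Z$. The function $P$ is monotone and at most $p_H$. We can compute it with one call, as in Dobzinski and Vondrák [2012]. Indeed, by Lemma 2, the additive type with value $\lambda$ on $Z$ and $0$ elsewhere receives a superset of $Z$ and pays $P(Z)$.

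The type with value $1$ per item chose $S$, so every larger bundle costs more than $p_S$. Therefore
$$\theta:=P(H)>p_S\ge P(\emptyset).$$
Greedily compute an inclusion-maximal set $W\subsetneq H$ with $P(W)<\theta$. By maximality,
$$\text{every menu bundle that contains }W\text{ and meets }H\setminus W\text{ costs at least }\theta. \tag{3}$$

**Lemma 6.** *For every $E'\subseteq E$, polynomially many calls suffice to find a redundant element or to establish that there is none.*

*Proof.* Since $|H|\ge2k$, one of the following two cases applies. In both, all items outside $\phi(E')$ are free, and unspecified values are $0$.

*Case 1: $|W|\ge k$.* For each $x\in E'$, make the following call. Let $\phi$ map $x$ into $H\setminus W$ and $E'\setminus\{x\}$ into $W$. Give each $\phi(y)$ the value $\lambda u_y$, and each item of $W\setminus\phi(E')$ the value $\lambda$.

The bundle $H$ has the largest possible value for this type. By Lemma 2, so does the assigned bundle $S^\circ$. Hence $S^\circ$ contains $W\setminus\phi(E')$, and $f(\phi^{-1}(S^\circ))=f(E')$. Every element whose image is missing from $S^\circ$ is therefore redundant.

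Now suppose $x$ is redundant. Then the cheapest menu bundle containing $W$ also has the largest possible value. By Lemma 2, $S^\circ$ costs at most $P(W)<\theta$. By (3), it cannot contain all of $W\cup\{\phi(x)\}$, so it misses the image of some element. Thus, if any element is redundant, one of these calls exhibits a redundant element.

*Case 2: $|H\setminus W|\ge k$.* We compute $f(E')$ exactly. For an integer $z\ge0$, set $\mu=(\theta-P(W))/(z+\frac12)$. Let $\phi$ map $E'$ into $H\setminus W$. Give each $\phi(y)$ the value $\mu u_y$, and each item of $W$ the value $\lambda$.

Compared with $H$, a bundle missing an item of $W$ loses at least $\lambda$ in value and saves at most $m^2$ in price. So the assigned bundle contains $W$.

Among bundles that contain $W$ and meet $H\setminus W$, the best utility is $\lambda|W|+\mu f(E')-\theta$, by (3). Among those that contain $W$ and avoid $H\setminus W$, it is $\lambda|W|-P(W)$. The assigned bundle therefore meets $H\setminus W$ exactly when $f(E')>z+\frac12$.

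Binary search over $z$ gives $f(E')$. Computing each $f(E'\setminus\{x\})$ in the same way identifies the redundant elements. ∎

We have shown the following.

**Proposition 1.** *For any constraint class, a polynomial-time universally truthful mechanism with free disposal and factor $\min\{(1-\epsilon)n,m^{1-\epsilon}\}$ yields a zero-error algorithm for the single-bin problem with expected polynomial running time. If the mechanism is deterministic, the algorithm is deterministic and runs in polynomial time.*

Since the knapsack problem is NP-hard, this proves the lower bound of Theorem 2(a).

### 4.2 Expected Polynomial Time

The calls above depend on the seed, so they cannot be used when only the expected time is bounded. We use the mechanism instead to shorten a list of partial solutions to Exact Cover.

Let $m$ be a power of four, $n=\sqrt m$ and $\alpha=\lceil m^{1/2-\epsilon}\rceil$. We take $m$ to be a sufficiently large polynomial in $k$; in particular, $n\ge2304k^2\alpha$.

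A *draw* consists of a fresh seed, a uniformly random bidder $i$, and independent random sets $T_1,\dots,T_n$ of density $\rho=1/n$. Bidder $h$ is additive, with value $\beta=1/(4\alpha)$ on every item and an additional value $1$ on each item of $T_h$. Let $S_h$ be its bundle, and let $G_h=S_h\cap T_h$. The draw is *$s$-good* if $|G_i|\ge s$ and $g_i(S_i)\le6s$. This can be checked from the outcome.

**Lemma 7.** *For some power of two $s$ with $m/(32\alpha n)\le s\le m$, a draw is $s$-good with probability at least $1/m^2$.*

*Proof.* The expected optimum is at least $\mathbb E|\bigcup_hT_h|\ge m/2$. The welfare is at most $\sum_h|G_h|+\beta m$. Thus $\mathbb E\sum_h|G_h|\ge m/(4\alpha)$.

Bidders with $|G_h|<\beta|S_h|/2$ contribute at most $m/(8\alpha)$ to this sum. Bidders with $|G_h|<m/(16\alpha n)$ contribute at most $m/(16\alpha)$. Since the sum never exceeds $m$, a bidder of neither kind exists with probability at least $1/(16\alpha)$.

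So with probability at least $1/(16\alpha n)$, bidder $i$ is of neither kind. Then $g_i(S_i)\le3|G_i|$, and the draw is $s$-good for the largest power of two $s\le|G_i|$. There are at most $1+\log_2m$ possible values of $s$, and $16\alpha n(1+\log_2m)\le m^2$. ∎

We fix this $s$; the reduction tries every power of two in the stated range. Note that $s\ge m^\epsilon/64\ge4k$. Put $K=ns/(4k)$ and $q=1/K$.

Let $\theta$ be the payment of bidder $i$ in an $s$-good draw, and call a menu bundle *cheap* if it costs at most $\theta$. By truthfulness, a cheap bundle is worth at most $6s$ to bidder $i$. Hence
$$\text{every cheap bundle has at most }6s/\beta=24\alpha s\text{ items.} \tag{4}$$
By Lemma 1, all prices in the menu are at least $\theta-6m$.

Call the draw *reliable* if the following holds for every set $X$ of at most $k$ labels: with probability at least $1/6$ over a random labeling, some cheap bundle contains every label of $X$.

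**Lemma 8.** *The probability that a draw is $s$-good but not reliable is at most $2e^{-s/16}$.*

*Proof.* Fix everything in the draw except $T_i$. This fixes the menu. For a price $p$ in the menu, let $r_p(T)$ be the maximum of $|S\cap T|$ over menu bundles $S$ costing at most $p$. Call $p$ *rich* if $\Pr_T[r_p(T)\ge s/2]\ge1/2$, where $T$ has density $\rho$.

Changing one item of $T$ changes $r_p$ by at most one. Moreover, $r_p(T)\ge s$ is certified by $s$ items of $T$. Talagrand's inequality for certifiable functions [Alon and Spencer, Theorem 7.7.1] therefore gives
$$\Pr[r_p\le s/2]\cdot\Pr[r_p\ge s]\le e^{-s/16}.$$

Let $p^-$ be the largest price that is not rich, if there is one. If the draw is $s$-good and $\theta$ is not rich, then $r_{p^-}(T_i)\ge r_\theta(T_i)\ge s$. This has probability at most $2e^{-s/16}$.

If $\theta$ is rich, apply Lemma 3 with $\sigma=s/2$ and $\eta\ge1/2$. Here $G(T)$ is a largest intersection of $T$ with a cheap bundle, and $q=2k\rho/\sigma$. In a planted labeling, some cheap bundle always contains every label of $X$. In a random labeling, this therefore happens with probability at least $1/(2e)>1/6$. ∎

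Call $Y\subseteq\{1,\dots,t\}$ *extendable* at stage $t$ if adding some indices larger than $t$ turns it into an exact cover.

> **Algorithm 2: Pruning partial covers.**
>
> *Data:* sets $B_1,\dots,B_\kappa$. *Result:* an exact cover, or failure.
>
> Start with $\mathcal L_0=\{\emptyset\}$. For $t=1,\dots,\kappa$, do the following.
>
> 1. Let $\mathcal L'=\{Y,\ Y\cup\{t\}:Y\in\mathcal L_{t-1}\}$. The labels are the members of $\mathcal L'$ and the indices $x>t$. Label $Y$ has weight $N^d+\sum_{x\in Y}a_x$, and label $x$ has weight $a_x$.
> 2. Make $m^3$ draws and take the first $s$-good one. Fail if there is none.
> 3. Make $6k$ calls with the seed and the other bidders of this draw, each with a fresh random labeling. Bidder $i$ reports capacity $N^d+b$. Each item has the weight of its label, or $0$ if it has none, and a value of $6m+1$ times its weight.
> 4. Discard returned bundles with more than $24\alpha s$ items. Let $\mathcal L_t$ consist of the members of $\mathcal L'$ that label an item of a remaining bundle.
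>
> Return a member of $\mathcal L_\kappa$ that is an exact cover, if there is one.

**Lemma 9.** *Algorithm 2 runs in expected polynomial time. If an exact cover exists, it finds one with probability at least $1/2$.*

*Proof.* Step 4 ensures $|\mathcal L_t|\le144k\alpha s\le K/4$. There are thus at most $K/2+k\le K$ labels, so the labelings are well defined.

To bound the time, imagine performing Step 3 for all $m^3$ draws. The reports in each of these calls are independent of that call's seed, because $\mathcal L'$ depends only on earlier stages. Each call therefore takes expected polynomial time.

Suppose $\mathcal L_{t-1}$ has an extendable member. Then so does $\mathcal L'$. That member and its extension form a set $X$ of at most $k$ labels, with total weight $N^d+b$.

Consider a call in which some cheap bundle contains every label of $X$. That bundle has the largest possible value. By Lemma 2, the returned bundle has the same value and is cheap. By (4), it is not discarded.

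The returned bundle has a subset of weight exactly $N^d+b$. No carries occur, so this subset contains exactly one item labeled from $\mathcal L'$, and that label is extendable. Hence $\mathcal L_t$ has an extendable member.

By Lemmas 7 and 8, a stage fails to preserve an extendable member with probability at most
$$e^{-m}+2m^3e^{-s/16}+(5/6)^{6k}.$$
For large $m$, the sum over at most $k$ stages is below $1/2$. At stage $\kappa$, an extendable set is an exact cover. ∎

Stopping the algorithm after polynomially many steps gives NP = RP. This proves the lower bound of Theorem 2(b).

## 5 General Constraints

### 5.1 From an Exact Algorithm to a Mechanism

Assadi et al. [2021] give a universally truthful mechanism with factor $O((\log\log m)^2)$ for XOS valuations, that is, maxima of additive functions. It runs in polynomial time given value and demand queries.

Free-disposal valuations are XOS. To answer a demand query with prices $p_j\ge0$, solve the single-bin problem with values $\max\{v_j-p_j,0\}$ on the available items and $0$ elsewhere. Then drop the items of value zero. Value queries are answered in the same way. This proves Theorem 3(a) with free disposal.

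For the strict model, replace each bundle by a best feasible subset for the reported type, and keep the payments. A truthful bidder has the same utility as before. A lying bidder has at most its previous utility. Hence both truthfulness and the factor are preserved.

### 5.2 From a Mechanism to an Exact Algorithm

With free disposal, Theorem 3(b) follows from Proposition 1 with $n=m$. For the strict model, Algorithm 1 is not available, since it makes several copies of each element. We use a different embedding, again with only one bin.

Let $(\mathcal F,u)$ be an instance on $E$, and let $k$ be the least power of two with $k\ge|E|$. Put
$$\rho=\frac1{16k},\qquad s=\frac{\rho m}{2\alpha},\qquad h=(k+2)\log_2(m+1).$$
For $\alpha=m^{1-\epsilon}$, we can choose $m=\mathrm{poly}(k)$ with $s\ge8kh$. The types $\tau_T$ and the bundles $S_T$ are as in Lemma 4.

> **Algorithm 3: Embedding into a sampled bundle.**
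>
> *Data:* an instance $(\mathcal F,u)$. *Result:* a member of $\mathcal F$.
>
> 1. Draw a seed and a set $T$ of density $\rho$, and compute $S_T$. If $|S_T|<s$, return $\emptyset$.
> 2. Choose a uniformly random injection $\phi:E\to S_T$.
> 3. Embed $\mathcal F$ by $\phi$, and give $\phi(x)$ the value $(m+1)u_x$. Make all other items free, with value $0$.
> 4. Run the mechanism on this type with the same seed. Return the preimage of the assigned bundle.

**Lemma 10.** *Algorithm 3 returns an optimal solution with probability at least $1/(2m)$.*

*Proof.* For a fixed seed, let $\mathcal R=\{S_{T'}:T'\subseteq J\}$. For each set $A$ of at most $k$ items that lies in a member of $\mathcal R$, fix a smallest such member $M(A)$. These sets do not depend on $T$.

For a fixed set $M$, we have $\mathbb E\,2^{|M\cap T|}=(1+\rho)^{|M|}\le2^{2\rho|M|}$. There are at most $(m+1)^k$ sets $A$. By Markov's inequality and a union bound,
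$$|M(A)\cap T|\le2\rho|M(A)|+h\quad\text{for all }A, \tag{5}$$
except with probability $(m+1)^{-2}$.

The approximation guarantee gives $\mathbb E|S_T|\ge2s$, so $|S_T|\ge s$ with probability at least $s/m$. Both this event and (5) therefore hold with probability at least $1/m$. Assume they do.

Let $X$ be an optimal solution. Condition on $\phi|_X$, and put $A=\phi(X)$. Since $S_T\in\mathcal R$ contains $A$, we have $|M(A)|\le|S_T|$. For $x\notin X$, the item $\phi(x)$ is uniform on $S_T\setminus A$, a subset of $T$ with at least $|S_T|/2$ items. By (5),
$$\Pr[\phi(x)\in M(A)]\le\frac{2\rho|S_T|+h}{|S_T|/2}\le4\rho+\frac{2h}s\le\frac1{2k}.$$

With probability at least $1/2$, then, $M(A)\cap\phi(E)=\phi(X)$. In that case the menu bundle $M(A)$ is feasible and optimal for the type of Step 3. By Lemmas 1 and 2 with $D=m$, the assigned bundle is optimal as well. ∎

Repeating Algorithm 3 $O(m)$ times and keeping the best answer completes the proof of Theorem 3.

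## 6 Matching Mechanisms

The upper bounds in Theorems 1 and 2 use standard constructions, which we include for completeness.

**Factor $O(m/\log m)$.** Split $J$ into $O(m/\log m)$ blocks of at most $\lceil\log_2m\rceil$ items. Among all assignments that use only one block, find a best one by dynamic programming over subsets. Charge VCG payments for this fixed range. In the strict model, replace any overfull bundle by $\emptyset$, which does not change the reported welfare. Some block carries an $\Omega(\log m/m)$ fraction of the optimum.

**Factor $n$ with free disposal.** Give all items to a uniformly random bidder, free of charge.

**Factor $O(\sqrt m)$ with free disposal, in expected polynomial time.** Following Dobzinski et al. [2005], we combine a matching with a sale of all items. With probability $1/2$, run VCG over the assignments that give each bidder at most one item.

Otherwise, draw $\xi$ uniformly from $2^m$ equally spaced points of $[1,2)$. Round each $g_i(J)$ down to the grid $\{0\}\cup\{\xi2^z:z\in\mathbb Z\}$. Sell $J$ to the bidder with the largest rounded value, breaking ties by index, at its threshold price. This rule is monotone in $g_i(J)$, so it is truthful.

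In an optimal assignment, bidders with at most $\sqrt m$ items contribute at most $\sqrt m$ times the value of the best matching. The other bidders contribute at most $\sqrt m\max_ig_i(J)$. The factor is therefore $O(\sqrt m)$.

To round $g_i(J)$, run the knapsack FPTAS with accuracy $2^{-t}$ for $t=1,\dots,m$. Stop once the value is known to be zero or the resulting interval contains no grid point. If every stage is inconclusive, use exhaustive search. Stage $t$ is inconclusive with probability $O(2^{-t})$, and the next stage takes time $2^t$ times a polynomial in the input length. The expected running time is thus polynomial.

## 7 Conclusion

We proved the conjecture of Fadaei and Bichler for deterministic and universally truthful mechanisms, and determined the optimal exponent with and without free disposal. For general private constraints, useful polynomial-time mechanisms of this kind exist essentially when one bin can be optimized exactly. Even an FPTAS is no substitute.

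The results do not settle the conjecture for truthfulness in expectation, the notion that the mechanism of Fadaei and Bichler approximately satisfies. All our proofs fix the seed and use a menu of bundles, whereas such a mechanism offers a menu of lotteries.

Our lower bounds also say nothing about weights that are public or written in unary. There, Theorem 3(a) gives a doubly logarithmic factor in the unary case, and we do not know whether a universally truthful mechanism can reach a constant in either case.
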